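\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title{Waring's problem with small random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be large and $s\ge(1+\delta)k$, where $0<\delta\le1$. We show that a form $a_1x_1^k+\cdots+a_sx_s^k$ with random integer coefficients in $[1,A]$ represents every integer between $A^{1+2/\delta}$ and $A^{\delta k/(80\log k)}$, with probability at least $1-2^{-k/2}$ when $A$ is large. The number of variables is asymptotically best possible, and is about half the square-root limit of the circle method.
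\end{abstract}

\maketitle

\section{Introduction}

We study the solubility in positive integers of
\begin{equation}\label{rep}
n=a_1x_1^k+\cdots+a_sx_s^k.
\end{equation}
It is a classical conjecture that $k+1$ variables suffice for all large $n$ satisfying the necessary local conditions. In Waring's problem, where every $a_i$ is $1$, Br\"udern and Wooley \cite{BW} required $\lceil k(\log k+4.20032)\rceil$ variables. Chow and Dietmann \cite{CD} recently reduced this to $O(k)$, and Davidson \cite{Da} to less than $7k$. Even square-root cancellation on the minor arcs would not take the usual argument below $2k+1$.

One may also ask what happens for most coefficients. Br\"udern and Dietmann \cite{BD} proved the Hasse principle for almost all homogeneous diagonal equations in at least $3k+2$ variables. For general forms, Browning, Le Boudec and Sawin \cite{BLS} reached essentially the whole Fano range. Results of this kind concern one equation for each form. In Waring's problem a single form has to represent all the integers of a long interval, and a variance estimate leaves an exceptional set.

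We prove that the conjectured number of variables is asymptotically correct for this problem, with coefficients as small as $n^{o(1)}$ as $k\to\infty$. Write $[A]=\{1,\ldots,A\}$.

\begin{theorem}\label{main}
Let $k$ be sufficiently large, let $3\le B_0\le B_1\le k$, and let
\begin{equation}\label{sbound}
s\ge\frac{B_0}{B_0-1}\,k+40B_1\log k.
\end{equation}
If $A$ is sufficiently large, then for all but at most $2^{-k/2}A^s$ vectors $\ba\in[A]^s$, every integer $n$ with $A^{B_0}\le n\le A^{B_1}$ has a representation \eqref{rep} in positive integers.
\end{theorem}

The statement in the abstract is the case $B_0=1+2/\delta$, $B_1=\delta k/(80\log k)$. When $B_0$ and $B_1$ are of order $\sqrt{k/\log k}$, the theorem needs $k+O(\sqrt{k\log k})$ variables.

The first term in \eqref{sbound} cannot be lowered. Indeed, almost all $\ba$ satisfy $\min a_i\ge A/\log A$. Such a form takes at most $(2A^{B_0-1}\log A)^{s/k}$ values up to $2A^{B_0}$, and this is $o(A^{B_0})$ if $s<B_0k/(B_0-1)$. Moreover, the proportion of exceptional vectors cannot tend to zero with $A$, since all the coefficients may be even. We stress that the theorem says nothing about any prescribed form, or about $n>A^{B_1}$. In particular it gives no new bound for $G(k)$.

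The proof has two main steps. The first is a mean value estimate at almost the critical moment. Averaging over a coefficient replaces a Weyl sum by the number of points $\alpha x^k$ in an arc of length $1/A$. We estimate the measure of the set on which this number is large, by removing a factor $m$ from $x$ and counting points in the fibres of $\alpha\mapsto m^k\alpha$. This form of iteration is due to Chow and Dietmann \cite{CD}, and descends from the method of Vaughan \cite{V89}. In our setting a single pair of values of $x$ almost determines the point of the fibre, as long as $m^k\le A$. Consequently only about $B_1$ steps incur a loss. This leads to the representation of almost all $n$.

The second step removes the exceptional set. We reveal the remaining coefficients one at a time, as in the sprinkling arguments of random graph theory. We show that each of them lowers the density of the exceptional set from $\rho$ to about $\rho^{1+1/B_1}$. Thus the passage from almost all $n$ to all $n$ costs $O(B_1\log k)$ variables, where it would normally double their number. The proof counts chains of configurations, in the manner of the work of Katz and Tao \cite{KT} on arithmetic projections.

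Our smooth numbers are products of a fixed number of primes from one dyadic interval, as in Liu and Zhao \cite{LZ}. Following Davidson \cite{Da}, we attach a short unrestricted factor, which makes the major arcs elementary.

Throughout, $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to $\Z$. The letter $p$ denotes a prime. Estimates involving $\varepsilon$ hold for every $\varepsilon>0$. Implied constants may depend on $k,s,B_0,B_1$ and $\varepsilon$, and $A$ is large in terms of these.

\section{Outline of the proof}

Fix $X$ with $A^{B_0}\le X\le A^{B_1}$. We shall treat the integers in $[X,2X]$. Put
\[
t=\Big\lceil\frac{B_0k}{B_0-1}+3B_1\Big\rceil+6,\qquad r=k^4-1,\qquad \kappa=2^{-k^5-1},
\]
and
\[
R=\big\lceil(X/(\kappa A))^{1/k^5}\big\rceil,\qquad P=R^{r+1},\qquad N=AP^k.
\]
Then $k+15\le t\le5k$ and $X\le\kappa N\le2X$. Since $A^{B_0}\le N\ll A^{B_1}$, we also have
\begin{equation}\label{sizes}
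P^k\ge N^{1-1/B_0}\ge N^{2/3}\ge A^2,\qquad P^{t-1}\ge N,\qquad P\le A.
\end{equation}

Let $\mathcal P$ be the set of primes $p\in(R/2,R]$ with $p\equiv-1\pmod k$. Its cardinality $L$ satisfies $R/\log R\ll L\le R$. For a tuple $\bp$ of primes, write $\langle\bp\rangle$ for the product of its entries. Define
\[
f(\alpha)=\frac1{RL^r}\sum_{1\le y\le R}\ \sum_{\bp\in\mathcal P^r}e\big(\alpha y^k\langle\bp\rangle^k\big),
\qquad
D(\alpha)=\frac1A\sum_{a=1}^A|f(a\alpha)|^2.
\]
For $\ba\in[A]^t$, let
\[
\mathcal F_{\ba}(\alpha)=f(a_1\alpha)\cdots f(a_t\alpha).
\]
The mean of $|\mathcal F_{\ba}(\alpha)|^2$ over $\ba\in[A]^t$ is $D(\alpha)^t$. Our mean value estimate is proved in Section 3.

\begin{lemma}\label{mean}
One has
\[
\int_0^1D(\alpha)^{t-1}\,d\alpha\ll R^{5k}N^{-1}.
\]
\end{lemma}

Let $Q=R^{1/10}$. Let $\mathfrak M\subset\R/\Z$ be the union of the disjoint arcs $|\alpha-b/q|\le Q/N$ with $1\le b\le q\le Q$ and $(b,q)=1$, and let $\mathfrak m$ be its complement. The factor $R^{5k}$ is small enough to be absorbed by an estimate of Weyl type, and this gives the next lemma in Section 4.

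\begin{lemma}\label{minor}
One has
\[
\int_{\mathfrak m}D(\alpha)^t\,d\alpha\ll N^{-1-k^{-6}}.
\]
\end{lemma}

The major arcs are evaluated in Section 5.

\begin{lemma}\label{major}
There is a set $\mathcal G\subset[A]^t$, independent of $X$, with $|\mathcal G|\ge(1-2^{-1-k/2})A^t$, such that
\[
\Big|\int_{\mathfrak M}\mathcal F_{\ba}(\alpha)e(-n\alpha)\,d\alpha\Big|\gg N^{-1}
\]
for all $\ba\in\mathcal G$ and all integers $n\in[X/2,2X]$.
\end{lemma}

The remaining $s-t$ variables will take only a few values. Put
\[
J=\lceil B_1\rceil,\qquad l=\Big\lfloor\Big(\frac{X}{2^{k+1}sA}\Big)^{1/(k(J-1))}\Big\rfloor,
\]
and let $w_0=1$ and $w_j=2l^{j-1}$ for $1\le j\le J$. Then
\begin{equation}\label{lsizes}
l^k\le A,\qquad Al^{k(J-1)}\gg X,\qquad Aw_j^k\le\frac X{2s}\quad(0\le j\le J).
\end{equation}
For a finite set $E\subset\Z$, define
\[
E[a]=\{n\in\Z:\ n-aw_j^k\in E\text{ for all }0\le j\le J\}.
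\]

\begin{lemma}\label{sprinkle}
Uniformly for finite sets $E\subset\Z$, one has
\[
\frac1A\sum_{a=1}^A\big|E[a]\big|\ll|E|\Big(\frac{|E|}X\Big)^{1/J}.
\]
\end{lemma}

We prove this in Section 6, and deduce Theorem \ref{main} in Section 7.

\section{The mean value estimate}

For $1\le j\le r$, let
\[
\Lambda_j(\alpha)=L^{-j}\max_{\theta\in\R}\#\big\{\bp\in\mathcal P^j:\ \|\alpha\langle\bp\rangle^k-\theta\|\le1/A\big\},
\]
and let
\[
\Omega_j(\lambda)=\{\alpha\in\R/\Z:\ \Lambda_j(\alpha)\ge\lambda\}.
\]
This set is closed, and it is empty when $\lambda>1$. We use repeatedly that multiplication by a non-zero integer preserves the measure on $\R/\Z$.

\begin{lemma}\label{large}
Let $g=\lceil r/B_1\rceil$. If $1\le j\le r$ and $\lambda L^j\ge2\cdot r!$, then
\begin{equation}\label{largebound}
\meas\Omega_j(\lambda)\ll R^{\varepsilon}A^{-1}L^{2k}(\lambda L^j)^{-k}\lambda^{-2-3\lceil j/g\rceil}.
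\end{equation}
\end{lemma}

\begin{proof}
We have $R^{gk}=(N/A)^{g/k^4}$ and $(B_1-1)g/k^4\le1-1/B_1+k^{-3}<1$. Hence
\begin{equation}\label{gsize}
R^{gk}\le A.
\end{equation}
We may suppose that $\lambda\le1$. For $\alpha\in\Omega_j(\lambda)$, let $\mathcal S$ be a set of tuples attaining the maximum in the definition of $\Lambda_j(\alpha)$, so that $|\mathcal S|\ge\lambda L^j$. If $x$ and $y$ are the products of two tuples in $\mathcal S$, then
\begin{equation}\label{pair}
\|\alpha(x^k-y^k)\|\le2/A.
\end{equation}
At most $r!$ tuples have any given product, so at least $\frac12\lambda^2L^{2j}$ pairs of tuples satisfy \eqref{pair} with $x\ne y$. For fixed $x\ne y$, the set defined by \eqref{pair} has measure $4/A$. Therefore
\begin{equation}\label{base}
\meas\Omega_j(\lambda)\le8\lambda^{-2}A^{-1}.
\end{equation}
This proves \eqref{largebound} when $\lambda L^j\le L^2$, and in particular when $j\le2$.

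Now suppose that $\lambda L^j>L^2$, and use induction on $j$. Let $\Omega'$ be the set of $\alpha$ for which
\[
\alpha p^k\in\Omega_{j-1}\big(\lambda L/(8r^2)\big)
\]
for some $p\in\mathcal P$. By the inductive hypothesis, the contribution of each $p$ to $\meas\Omega'$ is at most $O(L^{-2})$ times the right side of \eqref{largebound}. It therefore remains to consider $\Omega''=\Omega_j(\lambda)\setminus\Omega'$.

Let $h$ be the largest integer with $h\le g$ and $\lambda L^{j-h}>L$. Then $1\le h\le j-2$. Take $\alpha\in\Omega''$, and choose three tuples from $\mathcal S$, uniformly and independently. Let $m$ be the product of the first $h$ entries of the first tuple, and let $x$ and $y$ be the products of the other two tuples.

Since $\alpha\notin\Omega'$, a given prime occupies a given position in at most $|\mathcal S|/(8r^2)$ members of $\mathcal S$. Hence $(xy,m)>1$ with probability at most $1/4$. The probability that $x=y$ is at most $r!/L^2$. If $\alpha m^k\notin\Omega_{j-h}(\lambda/4)$, then the first $h$ entries have fewer than $\lambda L^{j-h}/4$ completions in $\mathcal S$, and so this event also has probability at most $1/4$. It follows that at least $\frac13\lambda^3L^{3j}$ triples in $(\mathcal P^j)^3$ satisfy \eqref{pair} and
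\begin{equation}\label{triple}
x\ne y,\qquad(xy,m)=1,\qquad\alpha m^k\in\Omega_{j-h}(\lambda/4).
\end{equation}

Next fix a triple with $x\ne y$ and $(xy,m)=1$, and put $d=(x^k-y^k,m^k)$. As $\alpha$ runs over the $m^k$ points of a fibre of $\alpha\mapsto m^k\alpha$, the number $\alpha(x^k-y^k)$ runs $d$ times over $m^k/d$ equally spaced points of $\R/\Z$. By \eqref{gsize}, their spacing is at least $1/A$. Thus at most $5d$ points of the fibre satisfy \eqref{pair}, and the set of $\alpha$ satisfying both \eqref{pair} and \eqref{triple} has measure at most
\[
5dm^{-k}\meas\Omega_{j-h}(\lambda/4).
\]

For $p\in\mathcal P$ and $\nu\ge1$, we have $(p^{\nu-1}(p-1),k)\mid2$. Every $k$th root of unity modulo $p^\nu$ therefore has square $1$. Hence $d\mid x^2-y^2$, and $d\le(x-y,m^k)(x+y,m^k)$. As $m^k$ has $O(1)$ divisors, the sum of $d$ over the admissible pairs $x,y$ is
\[
\ll\Big(\sum_{1\le v\le2R^j}(v,m^k)\Big)^2\ll R^{2j}\ll R^\varepsilon L^{2j}.
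\]
We sum over all triples and note that $m\gg L^h$. This gives
\[
\meas\Omega''\ll R^\varepsilon\lambda^{-3}L^{-hk}\meas\Omega_{j-h}(\lambda/4).
\]
Here $\lambda L^{j-h}/4>L/4\ge2\cdot r!$. If $h=g$, then \eqref{largebound} follows from the inductive hypothesis. If $h<g$, then $\lambda L^{j-h}\le L^2$, whence $L^{-hk}\le L^{2k}(\lambda L^j)^{-k}$, and \eqref{largebound} follows from \eqref{base}.
\end{proof}

We pass from $\Lambda_r$ to $D$ by means of the Fej\'er kernel
\[
K(\theta)=\frac1A\sum_{|a|<2A}\Big(1-\frac{|a|}{2A}\Big)e(a\theta),
\]
which satisfies $0\le K(\theta)\ll(1+A\|\theta\|)^{-2}$. For finitely many real $\theta_i$ and $c_i\ge0$, one has
\begin{equation}\label{fejer}
\frac1A\sum_{a=1}^A\Big|\sum_ic_ie(a\theta_i)\Big|^2\le2\sum_{i,i'}c_ic_{i'}K(\theta_i-\theta_{i'}).
\end{equation}

\begin{proof}[Proof of Lemma \ref{mean}]
Apply Cauchy's inequality to the sum over $y$ in the definition of $f$, and then use \eqref{fejer}. On covering $\R/\Z$ by arcs of length $1/A$, we obtain
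\[
D(\alpha)\ll\frac1R\sum_{1\le y\le R}\Lambda_r(\alpha y^k).
\]
By H\"older's inequality, it suffices to bound $\int_0^1\Lambda_r(\alpha)^{t-1}d\alpha$. We have
\[
k+2+3\lceil r/g\rceil\le k+3B_1+5\le t-1.
\]
Lemma \ref{large} and a dyadic decomposition of the range $2\cdot r!L^{-r}\le\lambda\le1$ therefore give
\[
\int_0^1\Lambda_r(\alpha)^{t-1}\,d\alpha\ll L^{-r(t-1)}+R^{2k+\varepsilon}A^{-1}L^{-rk}.
\]
Since $L^{-r}\ll R^{1+\varepsilon}P^{-1}$, it follows from \eqref{sizes} that the right side is
\[
\ll(R^{t-1+\varepsilon}+R^{3k+\varepsilon})N^{-1}.
\]
The lemma follows because $t\le5k$.
\end{proof}

\section{The minor arcs}

Let $F(\gamma)=\sum_{1\le x\le P}e(\gamma x^k)$. We need a standard description of its large values.

\begin{lemma}\label{inverse}
Suppose that $1\le U\le P^{1/k^2}$ and $|F(\gamma)|\ge P/U$. Then there are coprime integers $b$ and $q\ge1$ with $q+P^k|q\gamma-b|\ll U^k$.
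\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are coprime $b$ and $q\le P^{k-1}$ with $|q\gamma-b|\le P^{1-k}$. The Weyl estimate that follows from Vinogradov's mean value theorem \cite[Theorem 5]{Bo} is
\[
F(\gamma)\ll P^{1+\varepsilon}\big(q^{-1}+P^{-1}+qP^{-k}\big)^{1/(k(k-1))}.
\]
This forces $q\le P$. Theorems 4.1 and 4.2 of \cite{V} then give
\[
F(\gamma)\ll P\big(q+P^k|q\gamma-b|\big)^{-1/k}+P^{1/2+\varepsilon},
\]
and the lemma follows.
\end{proof}

Define
\[
H(\alpha)=\min_{q\ge1}\big(q+N\|q\alpha\|\big).
\]

\begin{lemma}\label{pointwise}
One has
\[
D(\alpha)\ll R^\varepsilon\big(P^{-2/k^2}+H(\alpha)^{-2/k}\big).
\]
\end{lemma}

\begin{proof}
An integer $x\le P$ has $O(1)$ representations as $y\langle\bp\rangle$. The coefficient of $e(\alpha x^k)$ in $f(\alpha)$ is therefore $O(R^\varepsilon/P)$. By \eqref{fejer} and the positivity of $K$,
\begin{equation}\label{complete}
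D(\alpha)\ll R^\varepsilon\Big(\frac1A+\frac1{AP^2}\sum_{1\le a<2A}|F(a\alpha)|^2\Big).
\end{equation}

Let $1\le U\le P^{1/k^2}$, and consider the integers $1\le a<2A$ with $|F(a\alpha)|\ge P/U$. For each of them, Lemma \ref{inverse} gives coprime $b_a,q_a$ with
\[
q_a+P^k|aq_a\alpha-b_a|\ll U^k.
\]
For two such integers $a,a'$, we have
\[
|a'q_{a'}b_a-aq_ab_{a'}|\ll AU^{2k}P^{-k}=o(1)
\]
by \eqref{sizes}. Hence all the fractions $b_a/(aq_a)$ are equal to one reduced fraction $b/q$, and $q_a=q/(a,q)$. With $\theta=\alpha-b/q$, we obtain
\[
H(\alpha)\le q(1+N|\theta|)\le\frac{2A}a\,(a,q)\,q_a(1+aP^k|\theta|)\ll\frac{(a,q)}aAU^k.
\]
Thus $a/(a,q)\ll AU^k/H(\alpha)$. Since $q$ has $O(R^\varepsilon)$ divisors, the number of integers $a$ in question is $O(R^\varepsilon AU^k/H(\alpha))$.

Finally, $U^{-2}\min(1,U^k/H)\le H^{-2/k}$ and $A\ge P$. The lemma follows from \eqref{complete} by a dyadic decomposition according to the size of $|F(a\alpha)|$.
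\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
We have $H(\alpha)>Q$ on $\mathfrak m$, and the set on which $H(\alpha)\le Y$ has measure $O(Y^2/N)$. By Lemma \ref{pointwise} and the inequality $t\ge k+15$, the points with $Q<H(\alpha)\le P^{1/k}$ contribute
\[
\ll R^\varepsilon Q^{2-2t/k}N^{-1}\ll R^{\varepsilon-3/k}N^{-1}.
\]
At the other points of $\mathfrak m$, Lemma \ref{pointwise} gives $D(\alpha)\ll R^{\varepsilon-2k^2}$. By Lemma \ref{mean}, these contribute $O(R^{\varepsilon+5k-2k^2}N^{-1})$. The total is $O(R^{-2/k}N^{-1})$, which suffices because $R^{k^5}=P^k\ge N^{2/3}$.
\end{proof}

\section{The major arcs}

Let $S(q,b)=\sum_{x=1}^qe(bx^k/q)$. Let $\omega$ be the multiplicative function with
\[
\omega(p^{uk+1})=kp^{-u-1/2},\qquad\omega(p^{uk+v})=p^{-u-1}\qquad(u\ge0,\ 2\le v\le k).
\]
For $(b,q)=1$, one has $S(q,b)\ll q\omega(q)$, and $|S(p,b)|\le(k-1)p^{1/2}$ when $q=p$ is prime; see \cite[Lemmas 4.3--4.5]{V}. For $\ba\in[A]^t$, define
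\[
V(q,n)=q^{-t}\sum_{\substack{b=1\\(b,q)=1}}^qS(q,a_1b)\cdots S(q,a_tb)\,e(-bn/q),
\qquad
\mathfrak S(n)=\sum_{q=1}^\infty V(q,n).
\]

\begin{lemma}\label{series}
There is a set $\mathcal G\subset[A]^t$ with $|\mathcal G|\ge(1-2^{-1-k/2})A^t$ such that, uniformly for $\ba\in\mathcal G$ and $n\in\Z$,
\[
\min_ia_i\ge2^{-k}A,\qquad\sum_{q=1}^\infty q^{1/k}|V(q,n)|\ll1,\qquad\mathfrak S(n)\gg1.
\]
\end{lemma}

\begin{proof}
Choose $\ba$ uniformly at random. The first condition fails with probability at most $t2^{-k}$.

The sum in the second condition is $O(T(\ba))$, where
\[
T(\ba)=\sum_{q=1}^\infty q^{1+1/k}\prod_{i=1}^t\omega\big(q/(q,a_i)\big).
\]
The mean of $\omega(q/(q,a))$ over $a\in[A]$ is at most $\widetilde\omega(q)=\sum_{d\mid q}\omega(q/d)/d$. This function is multiplicative, and
\[
\widetilde\omega(p)\ll p^{-1/2},\qquad\widetilde\omega(p^j)\ll p^{-1}\quad(2\le j\le k),\qquad\widetilde\omega(p^j)\ll p^{-j/k}\quad(j>k).
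\]
The mean of $T(\ba)$ is therefore at most
\[
\prod_p\big(1+O(p^{2-t/2}+p^{k+1-t})\big)\ll1.
\]
By Markov's inequality, $T(\ba)\ll1$ outside an event of probability $2^{-k}$.

For such $\ba$, we have $\mathfrak S(n)=\prod_p\chi_p(n)$, where
\[
\chi_p(n)=\sum_{j\ge0}V(p^j,n)=\lim_{j\to\infty}p^{-j(t-1)}\#\Big\{\mathbf x\bmod p^j:\ \sum_{i=1}^ta_ix_i^k\equiv n\Big\}.
\]
Moreover, there is $p_0\ll1$ with $\sum_{p>p_0}|\chi_p(n)-1|\le1/2$. Put $\gamma=2\tau+1$, where $p^\tau\|k$. By Hensel's lemma, $\chi_p(n)\ge p^{-\gamma(t-1)}$ provided that
\begin{equation}\label{local}
a_1x_1^k+\cdots+a_tx_t^k\equiv n\pmod{p^\gamma}
\end{equation}
has a solution with $p\nmid a_ix_i$ for some $i$. It thus suffices to arrange this for every $p$ and $n$.

Outside an event of probability $t^2\sum_pp^{2-t}\le t^22^{3-t}$, each prime fails to divide at least three of the $a_i$. Suppose first that $p>k^6$, so that $\gamma=1$. Keep three variables whose coefficients are prime to $p$, and set the others equal to zero. Then \eqref{local} has at least $p^2-(k-1)^3p^{3/2}>1$ solutions, and one of them is of the required kind.

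Suppose next that $p\le k^6$, so that $p^\gamma\le k^8$. As $A\to\infty$, the residues of the $a_i$ modulo $p^\gamma$ become independent and uniform. Fix an index $i$ and a residue $n$. In the limiting distribution, the events
\[
a_i+\sum_{j\in I}a_j\equiv n\pmod{p^\gamma},
\]
where $I$ runs over the non-empty subsets of $\{1,\ldots,t\}\setminus\{i\}$, are pairwise independent and have probability $p^{-\gamma}$. By Chebyshev's inequality, the probability that none occurs is at most $k^82^{2-t}$. We sum over $p$, $i$ and $n$. Outside an event of probability $tk^{22}2^{2-t}+o(1)$, the congruence \eqref{local} has, for every $p\le k^6$, every $n$ and every $i$, a solution with $x_i=1$. We choose $i$ with $p\nmid a_i$.

Since $k<t\le5k$ and $k$ is large, the excluded events have total probability at most $2^{-1-k/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{major}]
Take $\mathcal G$ from Lemma \ref{series}, and let $\ba\in\mathcal G$. Put
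\[
v(\theta)=\int_0^1e(\theta\xi^k)\,d\xi,
\]
so that $v(\theta)\ll(1+|\theta|)^{-1/k}$. Let $\alpha=b/q+\theta\in\mathfrak M$ and $a\in[A]$. Every $\langle\bp\rangle$ is prime to $q$, and so $S(q,ab\langle\bp\rangle^k)=S(q,ab)$. Splitting $y$ into residue classes modulo $q$ and summing by parts, we find that
\[
f(a\alpha)=\frac{S(q,ab)}q\cdot\frac1{L^r}\sum_{\bp\in\mathcal P^r}v\big(aR^k\langle\bp\rangle^k\theta\big)+O(Q^2/R).
\]
The measure of $\mathfrak M$ is $O(Q^3/N)$, and $Q^5=R^{1/2}$. Hence
\begin{equation}\label{majorformula}
\int_{\mathfrak M}\mathcal F_{\ba}(\alpha)e(-n\alpha)\,d\alpha=\mathfrak J(n)\sum_{q\le Q}V(q,n)+o(N^{-1}).
\end{equation}
Here $\mathfrak J(n)$ is the mean, over $\bp_1,\ldots,\bp_t\in\mathcal P^r$, of
\[
\int_{-Q/N}^{Q/N}v(c_1\theta)\cdots v(c_t\theta)e(-n\theta)\,d\theta,\qquad c_i=a_iR^k\langle\bp_i\rangle^k.
\]

We have $N\ge c_i\ge2^{-k-rk}N=2\kappa N\ge2X$. Since $t>k$, the last integral may be extended to $\R$ with an error $O(Q^{1-t/k}N^{-1})$. The completed integral is the density at $n$ of $c_1\xi_1^k+\cdots+c_t\xi_t^k$, where the $\xi_i$ are independent and uniform on $[0,1]$. For $0<n\le\min c_i$, Dirichlet's integral shows that this density equals
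\[
\frac{\Gamma(1+1/k)^t}{\Gamma(t/k)}\,n^{t/k-1}(c_1\cdots c_t)^{-1/k}.
\]
Thus $\mathfrak J(n)\gg N^{-1}$ for $X/2\le n\le2X$. By Lemma \ref{series}, the sum in \eqref{majorformula} is $\mathfrak S(n)+O(Q^{-1/k})\gg1$, and the lemma follows.
\end{proof}

\section{Shrinking the exceptional set}

We show that if $E[a]$ is large for many $a$, then $E$ contains a large part of a $J$-dimensional progression with about $X$ elements.

\begin{proof}[Proof of Lemma \ref{sprinkle}]
Let $\mathcal B=\{(n,a):a\in[A],\ n\in E[a]\}$, which we may suppose to be non-empty. For $0\le j\le J$, define $\pi_j:\mathcal B\to E$ by $\pi_j(n,a)=n-aw_j^k$. Put
\[
\Delta=\frac{|\mathcal B|}{(J+1)|E|}.
\]
As long as some $\pi_j$ has a non-empty fibre with fewer than $\Delta$ elements, delete that fibre. There are at most $(J+1)|E|$ fibres, so fewer than $|\mathcal B|$ elements are deleted in all. We are left with a non-empty set $\mathcal B'$ on which every non-empty fibre of every $\pi_j$ has at least $\Delta$ elements.

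Write $z_j=w_j^k-1$ and $E'=\pi_0(\mathcal B')$. Let $u\in E'$ and $1\le j\le J$, and choose $(n,a)\in\mathcal B'$ with $n-a=u$. At least $\Delta$ elements $(n',a')\in\mathcal B'$ satisfy $n'-a'w_j^k=n-aw_j^k$. Their second coordinates are distinct, and
\[
\pi_0(n',a')=u+(a'-a)z_j.
\]
Hence there are at least $\Delta$ integers $h\in[-A,A]$ with $u+hz_j\in E'$. We start from any $u\in E'$ and apply this for $j=1,\ldots,J$ in turn. This produces at least $\Delta^J$ integer vectors $\mathbf h\in[-A,A]^J$ with
\begin{equation}\label{chain}
u+h_1z_1+\cdots+h_Jz_J\in E.
\end{equation}

Fix the value of the left side of \eqref{chain}. We have $z_j\asymp l^{k(j-1)}$. If $j\ge2$ and $h_{j+1},\ldots,h_J$ are known, then $h_jz_j$ is known up to an error $O(Az_{j-1})$. As $l^k\le A$, this leaves $O(A/l^k)$ choices for $h_j$. Finally $h_1$ is determined. By \eqref{lsizes}, it follows that
\[
\Delta^J\ll|E|(A/l^k)^{J-1}\ll|E|A^J/X.
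\]
Therefore $|\mathcal B|=(J+1)|E|\Delta\ll A|E|(|E|/X)^{1/J}$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose $a_1,\ldots,a_s$ uniformly and independently from $[A]$, and write $\ba=(a_1,\ldots,a_t)$. Fix $X$ as in Section 2. Let $E_t$ be the set of integers in $[X/2,2X]$ that are not of the form $a_1x_1^k+\cdots+a_tx_t^k$ with positive integers $x_i$.

If $n\in E_t$, then $\int_0^1\mathcal F_{\ba}(\alpha)e(-n\alpha)\,d\alpha=0$. When $\ba\in\mathcal G$, Lemma \ref{major} shows that the corresponding integral over $\mathfrak m$ has modulus $\gg N^{-1}$. By Bessel's inequality,
\[
|E_t|\ll N^2\int_{\mathfrak m}|\mathcal F_{\ba}(\alpha)|^2\,d\alpha\qquad(\ba\in\mathcal G).
\]
By Lemma \ref{minor}, the right side has mean $O(X^{1-k^{-6}})$. Hence the probability that $\ba\in\mathcal G$ and $|E_t|>X^{1-k^{-7}}$ is $O(X^{-k^{-7}})$.

For $t\le i<s$, define $E_{i+1}=E_i[a_{i+1}]$. The set $E_i$ depends only on $a_1,\ldots,a_i$. If $n$ is not represented by the first $i+1$ terms of the form, then none of the numbers $n-a_{i+1}w_j^k$ is represented by the first $i$ terms. It follows from \eqref{lsizes}, by induction on $i$, that $E_i$ contains every integer in
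\[
\Big[\frac X2+\frac{(i-t)X}{2s},\ 2X\Big]
\]
that is not represented by the first $i$ terms. In particular, $E_s$ contains every $n\in[X,2X]$ for which \eqref{rep} is insoluble.

Put $\delta_i=k^{-7}(1+1/(2J))^{i-t}$. Suppose that $a_1,\ldots,a_i$ have been chosen and that $|E_i|\le X^{1-\delta_i}$. By Lemma \ref{sprinkle}, the mean of $|E_{i+1}|$ over $a_{i+1}$ is $O(X^{1-\delta_i-\delta_i/J})$. Hence $|E_{i+1}|\le X^{1-\delta_{i+1}}$, outside an event of conditional probability
\[
\ll X^{-\delta_i/(2J)}\le X^{-k^{-9}}.
\]
By \eqref{sbound} and the inequality $J\le4B_1/3$, we have
\[
s-t\ge40B_1\log k-3B_1-7\ge22J\log k.
\]
Since $\log(1+1/(2J))\ge1/(3J)$, this gives $\delta_s\ge k^{22/3-7}>1$. The bound $|E_s|\le X^{1-\delta_s}$ therefore means that $E_s$ is empty.

We have shown that the probability that $\ba\in\mathcal G$ and some integer in $[X,2X]$ is not represented is $O(X^{-k^{-9}})$. The range $[A^{B_0},A^{B_1}]$ is covered by $O(\log A)$ such intervals, and $\mathcal G$ does not depend on $X$. The probability that some integer in this range is not represented is thus at most
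\[
2^{-1-k/2}+O\big(A^{-k^{-9}}\log A\big).
\]
This is less than $2^{-k/2}$ for large $A$, and Theorem \ref{main} follows. \qed

\end{document}
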